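\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{customtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Lt}{\mathcal{L}_t}
\newcommand{\Lc}{\mathcal{L}_c}
\newcommand{\Lval}{\mathcal{L}_{\mathrm{val}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of decidability for positive characteristic
tame Hahn fields in $\Lt$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lisinski's theorem that a tame Hahn field
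$\F((t^\Gamma))$ of positive characteristic is decidable as a valued field
with $t$ named, provided that $\F$ and $(\Gamma,v(t))$ are decidable. The proof
combines Kuhlmann's theory of tame fields with four evident first order
properties of the coefficients of a series. It needs no finite automata, no
bounds on ramification and no procedure for finding roots.
\end{abstract}

\tableofcontents

\section{Introduction}

Ax and Kochen \cite{AK65} and Ershov \cite{Ers65} proved that $\Q_p$ is
decidable by writing down a complete set of axioms for it. In positive
characteristic, Kuhlmann \cite{Kuh16} did the same for tame fields, relative
to the residue field and the value group. His results cover Hahn fields such as
$\F_p((t^\Q))$, but his axioms are no longer complete once $t$ is named. For
instance, $X^p-X=1/t$ has the solution $\sum_{n\ge1}t^{-1/p^n}$ in
$\F_p((t^\Q))$ \cite{Abh56}, and therefore $X^p-X=1/t+1$ has none. The elements
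$t$ and $t/(1+t)$ thus have the same value but different types.

Let $\Lt$ be the language of valued fields extended by a constant for $t$. This
is the language in which decidability can be carried over to mixed
characteristic, by work of Kartas \cite{Kar24}. Our aim is to give a simple
proof of the following result, which is Theorem 1 in \cite{Lis21}.

\begin{customtheorem}[Lisinski]
\label{thm: main}
Suppose that $\F$ is a perfect field of characteristic $p>0$, that $\Gamma$ is a
$p$-divisible ordered abelian group, and that $1\in\Gamma$ is a positive
element. If the ring $\F$ and the pointed ordered group $(\Gamma,1)$ have
decidable theories, then the $\Lt$-theory of $\F((t^\Gamma))$, with $t=t^1$, is
decidable.
\end{customtheorem}

Lisinski's proof is the only one known to us; see \cite{Kuh25} and \cite{AB26}
for recent accounts and related results. It first uses Kuhlmann's work to reduce
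the theorem to deciding which polynomials over $\F_p[t]$ have a root in
$\F((t^\Gamma))$. That problem is then solved with Kedlaya's description of
algebraic series by finite automata \cite{Ked06}, with algorithms for
recognising, adding and multiplying the relevant automata, and with effective
bounds on the exponents and coefficients of roots \cite{Lis23}.

We keep the input from Kuhlmann and dispense with the rest. In place of an
algorithm for roots, we add a symbol for the coefficients of a series, and we
record four of its properties in Definition \ref{def: coefficient map}. A map
with these properties is called a coefficient map. Its mere existence turns out
to determine the type of $t$, by the following Ax--Kochen--Ershov principle.

\begin{theorem}
\label{thm: ake}
Let $(L,v)$ be a tame field of characteristic $p>0$, let $t\in L^\times$ have
positive value, and suppose that $(L,v,t)$ admits a coefficient map. If
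$Lv\equiv\F$ and $(vL,v(t))\equiv(\Gamma,1)$, then $L\equiv\F((t^\Gamma))$ in
$\Lt$.
\end{theorem}

In the setting of Theorem \ref{thm: main}, these hypotheses form a recursively
enumerable set of axioms, so decidability follows from G\"odel's completeness
theorem. To prove Theorem \ref{thm: ake}, we send each algebraic element to the
series formed by its coefficients at real exponents. Lemmas \ref{lem: product}
and \ref{lem: algebraic} show that this is an embedding into a Hahn field, and
they contain all the work.

Several ideas come from earlier sources. Applying Kuhlmann's results over a
relative algebraic closure is the strategy of \cite{Lis21}, and also of
\cite{AB26}. Ore's lemma is used to study algebraic series in \cite{Ked06} and
\cite{Lis23}. Truncation closed embeddings into Hahn fields go back to Mourgues
and Ressayre \cite{MR93}. The closest relatives of coefficient maps are the
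towers of complements of Fornasiero, Kuhlmann and Kuhlmann \cite{FKK10} and the
truncation structures of van den Dries \cite{vdD25}. Those structures correspond
to embeddings of the whole field into a Hahn field, which is not a first order
condition on truncations. We impose only first order conditions, and we embed
only a subfield.

\section{Preliminaries}

\subsection{Valued fields and languages}

Throughout, $p$ is a prime and all fields have characteristic $p$. The value
group and residue field of $(L,v)$ are written $vL$ and $Lv$. The one sorted
language $\Lval$ of valued fields consists of the field operations and a
relation for $v(x)\ge v(y)$, and $\Lt=\Lval\cup\{t\}$. Residue fields are
structures in the language of rings, and value groups in the language of ordered
groups. We write $\equiv_A$ for elementary equivalence with parameters from $A$.

The constant $t$ always denotes a non-zero element of positive value, and we
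write $1$ for $v(t)$. This identifies $\Q$ with a subgroup of the divisible hull
of $vL$.

\subsection{Tame fields and Hahn fields}

A valued field is \textbf{tame} if its residue field is perfect, its value group
is $p$-divisible, and it has no proper immediate algebraic extension. This
agrees with the usual definition by \cite[Theorem 3.2]{Kuh16}. Tame fields are
defectless, and they are the models of a recursively enumerable $\Lval$-theory
\cite[Section 7]{Kuh16}.

The \textbf{Hahn field} $\F((t^\Gamma))$ consists of the series
$\sum_{\gamma\in\Gamma}a_\gamma t^\gamma$ with coefficients in $\F$ and
well-ordered support. The value of a non-zero series is the least element of its
support. A Hahn field has no proper immediate extension
\cite[Theorem 1]{Poo93}, so it is tame when $\F$ is perfect and $\Gamma$ is
$p$-divisible.

We use two further results of Kuhlmann, both of which are also used in
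\cite{Lis21}.

\begin{lemma}[{\cite[Lemma 3.7]{Kuh16}}]
\label{lem: going down}
Let $K$ be a relatively algebraically closed subfield of a tame field $(L,v)$,
with $Lv$ algebraic over $Kv$. Then $(K,v)$ is tame, $Kv=Lv$, and $vL/vK$ is
torsion free.
\end{lemma}

\begin{theorem}[{\cite[Theorem 7.1]{Kuh16}}]
\label{thm: kuhlmann}
Let $(K,v)$ be a defectless valued subfield of two tame fields $(L,v)$ and
$(L',v)$. Assume that $vL/vK$ is torsion free and that $Lv$ is separable over
$Kv$. If $vL\equiv_{vK}vL'$ and $Lv\equiv_{Kv}L'v$, then $L\equiv_K L'$ in
$\Lval$.
\end{theorem}

\subsection{Coefficient maps}

Let $(L,v,t)$ be a valued field with a distinguished element as above, and let
$D$ be the divisible hull of $vL$. Consider a map
$$c:vL\times L\to Lv,\qquad (\gamma,x)\mapsto c_\gamma(x).$$
We put $c_\gamma(x)=0$ for $\gamma\in D\setminus vL$, and we define the
\textbf{support} of $x$ by
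$$\supp(x)=\{\gamma\in D\mid c_\gamma(x)\neq0\}.$$
We write $\supp(x)\le\gamma$ when $\gamma$ is an upper bound for this set.

\begin{definition}
\label{def: coefficient map}
The map $c$ is a \textbf{coefficient map} on $(L,v,t)$ if the following hold
for all $x,y\in L$ and all $\alpha,\beta,\gamma\in D$.
\begin{enumerate}[label=\textup{(C\arabic*)},leftmargin=3em]
\item The map $c_\gamma$ is additive, and $c_0$ restricts to the residue map on
the valuation ring. If $x\neq0$, then $v(x)$ is the least element of $\supp(x)$.
\item We have $\supp(1)=\{0\}$, $\supp(t)=\{v(t)\}$ and $c_{v(t)}(t)=1$.
\item There is an element $x_{\le\gamma}\in L$ such that
$\supp(x_{\le\gamma})\le\gamma$ and $c_\delta(x_{\le\gamma})=c_\delta(x)$ for
all $\delta\le\gamma$.
\item If $\supp(x)\le\alpha$ and $\supp(y)\le\beta$, then
$$\supp(xy)\le\alpha+\beta\qquad\text{and}\qquad
c_{\alpha+\beta}(xy)=c_\alpha(x)c_\beta(y).$$
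\end{enumerate}
\end{definition}

By (C1), an element is determined by its coefficients, so the
\textbf{truncation} $x_{\le\gamma}$ is unique. The usual coefficients of a
series clearly form a coefficient map on any Hahn field, which we also denote by
$c$. In general, supports need not be well-ordered.

Let $\Lc$ be the finite language obtained from $\Lt$ by adding sorts for the
residue field and the value group, the residue map, the valuation, and a symbol
for $c$. Conditions (C1)--(C4) are expressed by a recursive set of
$\Lc$-sentences: for each $n\ge1$, one sentence states them for
$\alpha,\beta,\gamma\in\frac1n vL$.

\begin{remark}
\label{rem: constants}
Given a coefficient map, let $C=\{x\in L\mid\supp(x)\subseteq\{0\}\}$. This is a
subring of the valuation ring, by (C1), (C2) and (C4). The residue map is
injective on $C$, as non-zero elements of $C$ have value $0$. It maps $C$ onto
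$Lv$, since for $v(x)\ge0$ the truncation $x_{\le0}$ lies in $C$ and has the
same residue as $x$. Hence $C$ is a subfield of $L$ which lifts $Lv$. The value
group of $C(t)$ is $\Z$, so every non-zero element algebraic over $C(t)$ has its
value in $\Q$.
\end{remark}

\section{The \texorpdfstring{$\Lt$}{Lt}-theories of tame fields with a
coefficient map}

\subsection{Expansions of algebraic elements}
\label{sec: expansions}

In this subsection, $(L,v,t,c)$ is an $\aleph_1$-saturated tame field with a
coefficient map, $D$ and $C$ are as above, and $H=Lv((t^{vL}))$.

We begin by placing a copy of $\R$ inside $D$. Choose a $\Q$-basis of $\R$
containing $1$, and put $1^*=v(t)$. The group $vL$ contains $\Z[1/p]$, which is
dense in $\R$. By saturation, for each basis element $b\ne1$ there is an element
$b^*\in vL$ realising the cut of $b$ in $\Z[1/p]$. Extend $b\mapsto b^*$ to a
$\Q$-linear map $\R\to D$. Then $r^*$ has standard part $r$ for all $r\in\R$, so
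this map is an embedding of ordered groups. From now on we regard $\R$ as a
subgroup of $D$. \emph{All intervals are taken in $D$.}

\begin{definition}
An element $x\in L$ has a \textbf{gap} at $\gamma\in\R$ if
$\supp(x)\cap(\gamma,\gamma+\eps]=\emptyset$ for some real $\eps>0$. We denote
by $W$ the set of those $x\in L$ which have a gap at every real number and
satisfy $v(x)>r$ for some $r\in\R$.
\end{definition}

The set $W$ is an additive group containing $C$ and $t$, and it is closed under
truncation at real numbers. If $x\in W$, then $\supp(x)\cap\R$ is well-ordered.
Indeed, a strictly decreasing sequence in this set would be bounded below in
$\R$, and $x$ would have no gap at its limit. We therefore have an additive map
$$e:W\to H,\qquad e(x)=\sum_{\gamma\in\R\cap vL}c_\gamma(x)t^\gamma .$$
It satisfies $e(1)=1$, $e(t)=t$ and $\supp(e(x))\subseteq\supp(x)$. In
particular, $v(e(x))\ge v(x)$.

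\begin{lemma}
\label{lem: product}
The set $W$ is a subring of $L$, and $e$ is a ring homomorphism.
\end{lemma}

\begin{proof}
Fix $x,y\in W$ and $\gamma\in\R$, and consider the additive group
$$U=\{u\in W\mid uy\text{ has a gap at }\gamma\text{ and }
c_\gamma(uy)=c_\gamma(e(u)e(y))\}.$$
It suffices to prove that $x\in U$. As $\gamma$ is arbitrary, this gives
$xy\in W$, and it shows that the series $e(xy)$ and $e(x)e(y)$, both supported
in $\R$, are equal. We first exhibit two kinds of elements of $U$.
\begin{enumerate}[(a)]
\item \emph{Every $u\in W$ with $v(u)+v(y)>\gamma+1$ lies in $U$.}

This holds because both $uy$ and $e(u)e(y)$ have value greater than $\gamma+1$.

\item \emph{For each $\alpha\in\R$ there is a real $\eps>0$ such that every
$u\in W$ with $\supp(u)\subseteq(\alpha-\eps,\alpha]$ lies in $U$.}

Put $\beta=\gamma-\alpha$, $y'=y_{\le\beta}$ and $y''=y-y'$. Since $y$ has a gap
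at $\beta$, we can choose $\eps$ with $v(y'')>\beta+2\eps$. For $u$ as stated,
both $uy''$ and $e(u)e(y'')$ have value greater than $\gamma+\eps$. By (C4),
applied in $L$ and in $H$, both $uy'$ and $e(u)e(y')$ have support bounded above
by $\gamma$ and have coefficient $c_\alpha(u)c_\beta(y)$ at $\gamma$. Adding the
two parts gives $u\in U$.
\end{enumerate}

Now consider the function
$$\R\to W/U,\qquad \alpha\mapsto x_{\le\alpha}+U.$$
If $\alpha'$ is slightly smaller than $\alpha$, then
$x_{\le\alpha}-x_{\le\alpha'}\in U$ by (b). If $\alpha'$ is slightly larger than
$\alpha$, then $x_{\le\alpha'}=x_{\le\alpha}$, because $x$ has a gap at
$\alpha$. The function is thus locally constant, and so it is constant, since
$\R$ is connected. For small enough $\alpha$ we have $x_{\le\alpha}=0$, and for
large enough $\alpha$ we have $x-x_{\le\alpha}\in U$ by (a). Hence $x\in U$.
\end{proof}

\begin{lemma}
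\label{lem: algebraic}
Every $z\in L$ which is algebraic over $C(t)$ belongs to $W$.
\end{lemma}

\begin{proof}
The powers $z,z^p,z^{p^2},\ldots$ are linearly dependent over $C(t)$. Thus $z$
is a root of a non-zero additive polynomial
$$P(X)=\sum_i a_iX^{p^i},\qquad a_i\in C[t],$$
which is Ore's lemma.

Suppose that $z\notin W$. Since $v(z)\in\Q$ by Remark \ref{rem: constants}, the
set of real numbers at which $z$ has no gap is non-empty and bounded below by
$v(z)$. Let $\delta$ be its infimum in $\R$. Then $z$ has a gap at every real
number below $\delta$, so $z_{\le\delta}\in W$. Put $u=z-z_{\le\delta}$. As $P$
is additive and $W$ is a ring containing $C[t]$, we get
$$P(u)=-P(z_{\le\delta})\in W.$$

On the other hand, $z$ has no gap at $\delta$, since otherwise it would also
have a gap at all real numbers slightly larger than $\delta$. This means that
$v(u)=\delta+\eta$, where $0<\eta<\eps$ for all real $\eps>0$. The non-zero
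terms $a_iu^{p^i}$ of $P(u)$ therefore have values
$$r_i+p^i\eta,\qquad\text{where } r_i=v(a_i)+p^i\delta\in\R.$$
These values are distinct, because no non-zero integer multiple of $\eta$ is
real. Hence $v(P(u))=r_i+p^i\eta$ for some $i$. By (C1) this value lies in
$\supp(P(u))$, so $P(u)$ has no gap at $r_i$. This contradicts $P(u)\in W$.
\end{proof}

\subsection{An AKE-principle for tame fields with a coefficient map}

We now apply Theorem \ref{thm: kuhlmann} twice, first to compare $L$ with $H$,
and then to compare $H$ with $\F((t^\Gamma))$.

\begin{proof}[Proof of Theorem \ref{thm: ake}]
Fix a coefficient map on $L$, and replace $L$ by a sufficiently saturated
elementary extension in $\Lc$. Then Section \ref{sec: expansions} applies, and
we may assume that $\F\preceq Lv$ and $(\Gamma,1)\preceq(vL,v(t))$. In
particular, $\F((t^\Gamma))$ is a valued subfield of $H=Lv((t^{vL}))$, and both
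of these Hahn fields are tame.

Let $K$ be the relative algebraic closure of $C(t)$ in $L$. We have $Kv=Lv$ by
Remark \ref{rem: constants}. By Lemma \ref{lem: going down}, the field $K$ is
tame, hence defectless, and $vL/vK$ is torsion free. By Lemmas
\ref{lem: product} and \ref{lem: algebraic}, the map $e$ restricts to a field
embedding $K\to H$ with $e(t)=t$. For $x\in K^\times$, the least element $v(x)$
of $\supp(x)$ is rational, so $v(e(x))=v(x)$. Moreover, $c_0(e(x))=c_0(x)$. Thus
$e$ embeds $K$ as a valued field, and the induced maps $vK\to vH=vL$ and
$Kv\to Hv=Lv$ are the inclusions. After identifying $K$ with $e(K)$, the
conditions $vL\equiv_{vK}vH$ and $Lv\equiv_{Kv}Hv$ hold trivially. Theorem
\ref{thm: kuhlmann} gives $L\equiv_K H$, and hence $L\equiv H$ in $\Lt$.

Next, take $H$ and $\F((t^\Gamma))$ as the two tame fields, and $\F((t^\Gamma))$
as their common subfield. The group $vL/\Gamma$ is torsion free because
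$\Gamma\preceq vL$, and $Lv$ is separable over $\F$ because $\F$ is perfect. We
also have $vL\equiv_\Gamma\Gamma$ and $Lv\equiv_\F\F$. Theorem
\ref{thm: kuhlmann} gives $\F((t^\Gamma))\preceq H$. Altogether,
$L\equiv H\equiv\F((t^\Gamma))$ in $\Lt$.
\end{proof}

\subsection{Decidability of tame Hahn fields}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $T$ be the set of $\Lc$-sentences which state that
\begin{enumerate}
\item the valued field is tame of characteristic $p$, with $t\neq0$ and
$v(t)>0$, and the two added sorts are its residue field and value group;
\item the residue field satisfies the theory of $\F$;
\item the value group, with the constant $v(t)$, satisfies the theory of
$(\Gamma,1)$;
\item $c$ is a coefficient map.
\end{enumerate}
By the hypotheses on $\F$ and $\Gamma$, the set $T$ is recursively enumerable.
The field $\F((t^\Gamma))$ with its usual coefficients is a model of $T$, and by
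Theorem \ref{thm: ake} all models of $T$ satisfy the same $\Lt$-sentences. Given
an $\Lt$-sentence $\phi$, the completeness theorem therefore shows that exactly
one of $\phi$ and $\neg\phi$ is provable from $T$, namely the one which holds in
$\F((t^\Gamma))$. To decide $\phi$, we list the proofs from $T$ until we meet a
proof of one of the two.
\end{proof}

\begin{remark}
The argument needs $T$ to settle only the sentences of $\Lt$. It is therefore
consistent with Camacho's theorem that Hahn fields with truncation are
undecidable \cite[Chapter 4]{Cam18}.
\end{remark}

\begin{remark}
The procedure is uniform in $p$, and it uses the theories of $\F$ and
$(\Gamma,1)$ only as oracles. Hence the $\Lt$-theory of any tame Hahn field
$\F((t^\Gamma))$ of positive characteristic is computable relative to these two
theories, whether or not they are decidable.
\end{remark}

\end{document}
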